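# A Short Proof of the Fundamental Limits of Recovering Tree Sparse Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soni and Haupt proved two minimax lower bounds for identifying the support of a $k$-tree sparse vector from $m$ noisy linear measurements: one for random Gaussian measurements, and one for arbitrary adaptive sensing. Their proofs rest on two hypothesis testing inequalities and an earlier theorem on adaptive sensing of one-sparse vectors. We derive both bounds from a single self-contained calculation, in which we move one leaf of a random signal and apply Jensen's inequality once. The argument covers the full parameter range without case distinctions, recovers the adaptive constant, and improves the non-adaptive one. It also supplies the factor $\sqrt{\log k}$ that separated their upper and lower bounds for adaptive sensing.

**Index Terms.** Adaptive sensing, change of measure, minimax lower bounds, support recovery, tree sparsity.

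## I. Introduction

Many sensing problems ask for the locations of the nonzero entries of a sparse vector $x\in\mathbb R^n$, given observations
$$
y_j=\langle a_j,x\rangle+w_j,\qquad j=1,\dots,m, \tag{1}
$$
where the $a_j$ are measurement vectors and the $w_j$ are noise. Two resources can make this task easier. One is *adaptivity*, the freedom to choose $a_j$ after seeing the earlier data. The other is *structure*, meaning prior restrictions on the support $\mathcal S(x)=\{i:x_i\ne0\}$. Soni and Haupt [1] quantified their combined value when the support is a rooted subtree of a known tree. Our purpose is to give a simpler proof of their main results.

### A. Adaptive Sensing of Tree Sparse Signals

A rooted subtree can be found from the top down: measure the root, and whenever a node appears to be nonzero, measure its children. The following guarantee is essentially that of [2] and [1, Corollary I.1]. It serves only as a benchmark and is not used in the lower bounds. The model is specified in the next subsection, and a proof is in the Appendix.

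**Lemma I.1.** *Let $k\ge2$, $m\ge 2k+1$ and $\delta\in(0,1)$. Top-down sensing with repeated measurements finds the support of a $k$-tree sparse vector with probability at least $1-\delta$, provided its nonzero entries have magnitude at least*
$$
\mu=\sqrt{40\,\sigma^2\,\frac km\,\log\frac{2k+1}{\delta}} .
$$

The ambient dimension does not appear here. The question addressed in [1] is whether another method could tolerate much weaker signals.

### B. Problem Statement

We use the model of [1]. All logarithms are natural.

*1) Signal Model:* The coordinates are the nodes of a nearly complete binary tree. Numbering them level by level from left to right, the root is $1$ and the parent of $i\ge2$ is $\lfloor i/2\rfloor$. A vector is *$k$-tree sparse* if its support is a connected set of $k$ nodes containing the root. For $\mu>0$, the class $\mathcal X_{\mu,k}$ consists of the $k$-tree sparse vectors with $|x_i|\ge\mu$ on their support. The signs are unrestricted.

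*2) Sensing Strategies:* A strategy specifies the conditional law of each $a_j$ given $(a_\ell,y_\ell)_{\ell<j}$. These conditional laws do not depend on $x$. In the *non-adaptive Gaussian* strategy, all entries $a_{j,i}$ are independent $\mathcal N(0,1/n)$ variables. An *adaptive* strategy is any strategy, possibly randomized, with $\|a_j\|_2=1$ for all $j$.

*3) Observation Noise:* Each $w_j$ is $\mathcal N(0,\sigma^2)$ and is independent of $(a_1,y_1,\dots,a_{j-1},y_{j-1},a_j)$.

*4) The Support Estimation Task:* Write $Z=(a_j,y_j)_{j\le m}$ for the data and $\mathbb P_x$ for its law when the signal is $x$. The *risk* of an estimator $\psi$ is
$$
\sup_{x\in\mathcal X_{\mu,k}}\mathbb P_x\big(\psi(Z)\ne\mathcal S(x)\big).
$$
Let $\mathcal R^*_{\rm na}$ be the infimum of the risk over all estimators under the Gaussian strategy. Let $\mathcal R^*_{\rm ad}$ be its infimum over all estimators and all adaptive strategies.

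### C. Summary of Contributions

The first result concerns non-adaptive sensing.

**Theorem I.1.** *Let $2\le k\le (n+1)/2$ and $\gamma\in(0,1/3)$. Then $\mathcal R^*_{\rm na}\ge\gamma$ whenever*
$$
\mu\le\sqrt{\frac{1-2\gamma}{2}}\cdot\sqrt{\sigma^2\,\frac nm\,\log k}. \tag{2}
$$

This contains [1, Theorem I.1], which has $25$ in place of the denominator $2$. The second result concerns adaptive sensing.

**Theorem I.2.** *Let $2\le k\le (n+1)/2$ and $\gamma\in(0,1/3)$. Then $\mathcal R^*_{\rm ad}\ge\gamma$ whenever*
$$
\mu\le(1-2\gamma)\sqrt{\sigma^2\,\frac km}, \tag{3}
$$
*and also whenever*
$$
\mu\le\sqrt{\frac{1-2\gamma}{4}}\cdot\sqrt{\sigma^2\,\frac km\,\log k}. \tag{4}
$$

The assertion under (3) is exactly [1, Theorem I.2]. The assertion under (4) comes from the same inequality, and matches Lemma I.1 up to a constant factor at any fixed error level.

### D. Relations to Existing Works

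In [1] the two theorems have separate proofs. Both start from a lemma that produces a subtree with $k-1$ nodes and $k$ possible one-node extensions. The non-adaptive proof then treats $k=2$ and $k\ge3$ with two different testing bounds from Tsybakov [3]. The adaptive proof reduces to a lower bound for one-sparse vectors due to Arias-Castro, Candès and Davenport [4].

The shortest proof of that one-sparse bound that we know in the literature is by Davenport and Arias-Castro [5], who state it in even dimension. It compares two mixtures with an auxiliary null distribution, using the total variation bound on testing error, the triangle inequality, Pinsker's inequality and convexity of relative entropy. The proof below needs none of these testing results or reductions, and it treats both sensing models together.

Several of its ideas are borrowed. Attaching variable leaves to a fixed subtree comes from [1]. Averaging over neighboring signals in a product family goes back to Assouad [6]. It is used in [4] to control adaptive measurement energy, along with the standard Gaussian log-likelihood computation that we repeat. Our use of Jensen's inequality is the easy direction of the Donsker–Varadhan formula [7]. The resulting estimate is related to Birgé's inequality [8] and to the Fano-type inequalities of Gerchinovitz, Ménard and Stoltz [9], in which the reference distribution may vary with the hypothesis. Our contribution is a choice of neighboring signals and of test function for which one calculation gives both theorems with their constants.

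Logarithmic factors like the one in (4) are known in related problems. Castro [10] obtained one for unstructured supports under expected Hamming loss, allowing the sparsity to vary by one, and Castro and Tánczos [11] treated several structured classes other than rooted subtrees. For exact identification, the presence of many neighboring alternatives produces such factors in bandit subset selection [12], [13] and in noisy query complexity [14]. We are not aware of an earlier proof of (4) for tree sparse vectors.

### E. Organization

Section II contains the complete proof of both theorems. Section III comments on the argument, and the Appendix proves Lemma I.1.

## II. Proofs of Main Results

We compare a random signal $X$ with a decoy $X'$ obtained by moving one of its leaves. Put
$$
s=\lfloor (k+1)/3\rfloor\ge1,\qquad T=\{1,\dots,k-s\},\qquad B=\{k-s+1,\dots,k+s\}.
$$
Then $k\le 3s+1\le4s$ and $k+s\le2k-1\le n$. The set $T$ is a rooted subtree, and it contains the parent of every node of $B$ because $k+s\le2(k-s)+1$.

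Split $B$ into $s$ pairs. Consider the signals that equal $\mu$ on $T$, equal $\pm\mu$ at exactly one node of each pair, and vanish elsewhere. All $4^s$ of them belong to $\mathcal X_{\mu,k}$. Let $X$ be uniform among them, and draw the data $Z$ from $\mathbb P_X$.

To form $X'$ from $X$, choose a pair uniformly at random, move its nonzero entry to the other node of the pair, and give that entry a uniformly random sign. Make both choices independently of $(X,Z)$. The construction has three properties.

* **(a)** $(X,X')$ and $(X',X)$ have the same law, since each move and its reverse both have probability $1/(2s)$.
* **(b)** Given $(X,Z)$, the support $\mathcal S(X')$ is uniform over $s$ distinct sets, none of which is $\mathcal S(X)$.
* **(c)** The differences $d_j=\langle a_j,X-X'\rangle$ satisfy $\mathbb E[d_j^2\mid X,Z]=\frac{\mu^2}{s}\sum_{i\in B}a_{j,i}^2$. Indeed, if the pair $\{i,i'\}$ is chosen, then $d_j^2=\mu^2(a_{j,i}\pm a_{j,i'})^2$, and the random sign averages out the cross term.

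Let $\mathcal E=\mathbb E\sum_{j=1}^m\sum_{i\in B}a_{j,i}^2$ be the mean measurement energy spent on $B$.

**Lemma II.1.** *In either sensing model, suppose that an estimator $\psi$ has risk less than $\gamma\in(0,1/3)$, and put $r=s(1-\gamma)/\gamma>1$. Then*
$$
\frac{\mu^2\,\mathcal E}{2s\,\sigma^2}>(1-2\gamma)\log r. \tag{5}
$$

*Proof.* Define
$$
L=\sum_{j=1}^m\frac{(y_j-\langle a_j,X'\rangle)^2-(y_j-\langle a_j,X\rangle)^2}{2\sigma^2}
=\sum_{j=1}^m\frac{d_j^2+2w_jd_j}{2\sigma^2}.
$$
The noise $w_j$ is centered and independent of $(X,X',a_j)$, so by (c) the left side of (5) equals $\mathbb E L$. Moreover, given $(X,X')=(x,x')$, the variable $e^{-L}$ is the likelihood ratio $d\mathbb P_{x'}/d\mathbb P_x$ at $Z$. This is because the conditional laws of the measurement vectors are the same under both signals, so only the Gaussian factors remain.

Now let
$$
W=W(X,X',Z)=\mathbf 1_{\{\psi(Z)=\mathcal S(X)\}}-\mathbf 1_{\{\psi(Z)=\mathcal S(X')\}},
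$$
and write $p=\Pr(W=1)$ and $q=\Pr(W=-1)$. By assumption $p>1-\gamma$. By (b), a correct answer never equals $\mathcal S(X')$, and a wrong answer does so with conditional probability at most $1/s$. Hence $q\le(1-p)/s<\gamma/s$, which gives
$$
p>rq\qquad\text{and}\qquad \mathbb EW=p-q>1-2\gamma .
$$

Weighting by $e^{-L}$ makes $X'$ the source of the data. By (a) we may then exchange the two signals, and this reverses the sign of $W$. Explicitly, if $\pi$ is the law of $(X,X')$, then
$$
\mathbb E\big[r^We^{-L}\big]
=\sum_{x,x'}\pi(x,x')\,\mathbb E_{x'}\big[r^{W(x,x',Z)}\big]
=\mathbb E\big[r^{-W}\big]
=1-\Big(1-\frac1r\Big)(p-rq)\le1 .
$$
Jensen's inequality yields $\mathbb E[W\log r-L]\le0$. Thus $\mathbb EL\ge(p-q)\log r>(1-2\gamma)\log r$. ∎

It remains to substitute the value of $\mathcal E$. Since $r\ge2s\ge\sqrt{4s}\ge\sqrt k$ and $r\ge(1-\gamma)/\gamma$, we have
$$
\log r\ge\tfrac12\log k
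\qquad\text{and}\qquad
\log r\ge\int_\gamma^{1/2}\frac{dt}{t(1-t)}\ge2(1-2\gamma). \tag{6}
$$

### A. Proof of Theorem I.1

Suppose $\mathcal R^*_{\rm na}<\gamma$, so that some estimator has risk less than $\gamma$. For the Gaussian strategy, $\mathcal E=2sm/n$. By (5) and the first bound in (6),
$$
\mu^2>\frac{1-2\gamma}{2}\,\sigma^2\,\frac nm\,\log k ,
$$
which contradicts (2). ∎

### B. Proof of Theorem I.2

Suppose $\mathcal R^*_{\rm ad}<\gamma$, so that some adaptive strategy and estimator have risk less than $\gamma$. Here $\mathcal E\le m$. Since $2s\ge k/2$, inequality (5) gives
$$
\mu^2>\frac{1-2\gamma}{2}\,\sigma^2\,\frac km\,\log r .
$$
By the second bound in (6) this contradicts (3), and by the first it contradicts (4). ∎

## III. Discussion and Conclusions

### A. The Role of Many Movable Leaves

The signals used in [1] have a single movable leaf. Every alternative then differs from the true signal at that leaf, so an adaptive strategy that concentrates its energy there gathers evidence against all alternatives at once. The auxiliary null distribution in [5] is a way around this difficulty.

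In our family the $s$ possible changes of support involve disjoint pairs of coordinates, and must share the energy of each measurement. Property (c) therefore holds however much the strategy has learned about $X$, and signals in the class can be compared directly. The same $s$ alternatives must also share the error probability. This is property (b), and it produces the logarithm.

The random signs, which the class of [1] permits, affect only the constants. If all entries are kept nonnegative, (a) and (b) still hold, and (c) becomes an upper bound with an extra factor $2$. Both theorems thus hold for nonnegative signals with their thresholds divided by $\sqrt2$.

### B. Implications for Top-Down Sensing

Fix an error level in $(0,1/3)$, and let $2\le k\le(n+1)/2$ and $m\ge2k+1$. By Lemma I.1 and (4), the critical amplitude for adaptive support recovery is
$$
\sqrt{\sigma^2\,\frac km\,\log k}
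$$
up to factors depending only on that error level. The top-down procedure, shown in [1] to be optimal within a factor of order $\sqrt{\log k}$, is therefore optimal within a constant factor. We have not determined the best constant.

## Appendix

### Proof of Lemma I.1

We follow the union bound argument of [1], [2]. Let $\rho=\lfloor m/(2k+1)\rfloor\ge m/(4k+2)\ge m/(5k)$. To test a node, measure its coordinate $\rho$ times, and accept the node if the average has magnitude at least $\mu/2$. Test the root, and then the children of each accepted node. Stop when no nodes remain or $2k+1$ tests have been made, and output the accepted nodes.

If no test errs, only the root and children of support nodes are tested. There are at most $2k+1$ of these, so the search finishes and returns $\mathcal S(x)$. A test can err only if its averaged noise, which is $\mathcal N(0,\sigma^2/\rho)$, has magnitude at least $\mu/2$. This has probability at most $\exp(-\rho\mu^2/(8\sigma^2))\le\delta/(2k+1)$. Summing over the tests completes the proof. ∎
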